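# Excluded minors and linear integer weights for systems of unique shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Cizma and Linial proved that strictly metrizable graphs form a minor-closed class, and conjectured a list of six excluded minors. We prove the conjecture in a quantitative form: on an $n$-vertex graph without these minors, every consistent path system is realized by integer weights of size $O(n)$, which is optimal. We also characterize, by six excluded minors, the graphs on which every consistent *partial* path system is realizable. Finally, we answer their question on negative weights. The proofs use no computer.

## 1. Introduction

Graphs are finite and simple. A *system* in $G$ is a family $\mathcal P$ of paths that contains all one-vertex paths, is closed under subpaths, and has at most one member $P_{uv}$ with given ends $u,v$. It is *full* if $P_{uv}$ exists whenever $u,v$ lie in the same component. Full systems are the consistent path systems of [5, 6], and general systems are the consistent partial path systems of [3, 6].

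Positive edge weights *realize* $\mathcal P$ if every member is the unique shortest path between its ends. A graph is *strictly metrizable* if all its full systems are realizable.

Let $K_4^\triangle$ be $K_4$ with the edges of a triangle each subdivided once, and let $K_4^Y$ be $K_4$ with the edges at one vertex each subdivided once. Let $\Theta_{a,b,c}$ consist of three internally disjoint paths of lengths $a,b,c$ with common ends. Put
$$\mathcal F=\{K_{2,4},\ \text{triangular prism},\ K_{3,3},\ K_4^\triangle,\ K_4^Y,\ \Theta_{3,3,3}\}.$$
Let $\mathcal F_9$ consist of $\mathcal F$ and the three graphs obtained from $K_{2,4}$ by splitting one or both vertices of degree four into two adjacent vertices of degree three.

### Previous results

Ben-Ameur and Gourdin [1] studied realizability on cycles and cacti. Bodwin [3] characterized the realizable systems by an infinite family of forbidden intersection patterns.

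Cizma and Linial [6] proved that outerplanar graphs are strictly metrizable, and that strict metrizability is closed under topological minors. Chudnovsky, Cizma and Linial [5] showed that no graph in $\mathcal F_9$ is strictly metrizable and proved closure under minors. They conjectured that $\mathcal F$ is the complete list of excluded minors.

Wang [9] proved that $\Theta_{a,b,c}$ is strictly metrizable exactly when $\min(a,b,c)\le2$. That paper also announces an unpublished manuscript containing a forbidden-minor characterization. The recent preprint [10] concerns, according to its title, the variant in which ties are allowed. I have not had access to the text of that manuscript or of [10].

### New results

**Theorem 1.** There is an absolute constant $C$ such that the following are equivalent for every $n$-vertex graph $G$.

- (a) $G$ is strictly metrizable.
- (b) $G$ contains no subdivision of a graph in $\mathcal F_9$.
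- (c) $G$ has no minor in $\mathcal F$.
- (d) Every full system in $G$ is realized by positive integer weights at most $Cn$.

The equivalence of (a) and (c) is Conjecture 5.1 of [5]. It implies the main theorem of [5], which we do not use. I claim no priority for this equivalence over Wang's announcement. To my knowledge, (d) and the next two theorems have been neither proved nor announced.

The bound in (d) has optimal order: if a full system in an $n$-cycle avoids an edge, that edge needs integer weight at least $n$. In general graphs, preserving shortest paths can require weights of ratio $2^{\Omega(n)}$ [2].

Let $\mathcal F'$ be $\mathcal F$ with $K_{3,3}$ replaced by $K_{3,3}-e$.

**Theorem 2.** Every system in $G$, full or not, is realizable if and only if $G$ has no minor in $\mathcal F'$. In that case positive integer weights at most $Cn$ suffice.

Thus minor-closure, with an explicit list, extends to partial systems. The last theorem answers Open Problem 5.2 of [5] negatively.

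**Theorem 3.** There is a full system on seven vertices whose members are the unique shortest simple paths for some real weights, but are not all shortest paths for any positive weights.

Besides the results of [5, 6] on $\mathcal F_9$ and topological minors, we use two classical facts.

- (Dirac [7]) A 3-connected graph with no prism minor is a wheel $W_r$ with $r\ge3$ spokes, $K_5$, $K_5-e$, or a graph $K_{3,p}$, $p\ge3$, possibly with edges added in the side of size three.
- (Wagner [8]) An $n$-vertex graph with no $K_{3,3}$ minor has at most $3n$ edges.

## 2. Exact metrics

We assume throughout that $G$ is connected. An edge is *used* if it is a member of $\mathcal P$. We use two observations constantly:

- members are induced paths in the graph of used edges;
- two members leaving a vertex $x$ by different edges meet only in $x$.

The *trace* of $\mathcal P$ on $U\subseteq V(G)$ is obtained from the members with both ends in $U$ by skipping the vertices outside $U$. It is a system in the complete graph on $U$.

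A pseudometric $d$ is *compatible* if $d(x,y)+d(y,z)=d(x,z)$ whenever $y\in P_{xz}$. It is *exact* if moreover $d(x,y)+d(y,z)>d(x,z)$ whenever $P_{xz}$ exists and avoids $y$. Taking $x=z$ shows that an exact pseudometric is a metric. Adding a compatible pseudometric to an exact metric preserves exactness.

**Lemma 4.** A system is realizable if and only if it has an exact metric.

*Proof.* The shortest-path metric of realizing weights is exact. Conversely, let $d$ be exact. Give an edge $uv$ weight $d(u,v)$ if it is used, and $d(u,v)+1$ otherwise. Then $P_{xz}$ has weight $d(x,z)$. Any $x$–$z$ path of at most this weight has only used edges and has all its vertices on $P_{xz}$. Hence it equals $P_{xz}$. ∎

Let $\rho_S(x,y)$ be $1$ if exactly one of $x,y$ lies in $S$, and $0$ otherwise. Given distinct vertices $s,t$ and a pseudometric $d$, write
$$\delta(y)=d(y,s)-d(y,t).$$

For a full system, call $S$ *convex* if it contains $P_{xy}$ for all $x,y\in S$. An *$(s,t)$-split* is a partition $(S,T)$ of the vertices with $s\in S$ and $t\in T$, such that $P_{sy}\subseteq S$ for $y\in S$ and $P_{ty}\subseteq T$ for $y\in T$. We need three tools for full systems.

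**(T1)** If $S$ and its complement are convex, then $\rho_S$ is compatible. This is immediate.

**(T2)** Suppose there are five vertices, the used edges contain a $K_{2,3}$, and no member consists of the three vertices of its larger side. Then the graph metric of this $K_{2,3}$ is compatible.

Indeed, a member with at least two edges has both ends on one side. It contains a vertex of the other side and is induced, so it is a two-edge path of the $K_{2,3}$.

**(T3)** Let $d$ be exact, and let $P_{sy}$ and $P_{ty'}$ be disjoint. If $P_{sy'}$ meets $P_{ty}$, then $\delta(y)<\delta(y')$. In particular, this holds if $y=s$ or $y'=t$.

This is the usual uncrossing argument. For a common vertex $m$,
$$d(s,y')+d(t,y)=[d(s,m)+d(m,y)]+[d(t,m)+d(m,y')]>d(s,y)+d(t,y'),$$
because $m$ lies on at most one of $P_{sy}$ and $P_{ty'}$.

**Lemma 5.** Let $x$ have degree two, with used edges $xs$ and $xt$. Let $d$ be exact for the trace on $V-x$. Suppose $\delta(y)<\delta(y')$ whenever $P_{xy}$ starts with $xs$ and $P_{xy'}$ starts with $xt$. Then $\mathcal P$ is realizable.

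*Proof.* Choose $\theta$ strictly between the two sets of values of $\delta$. Then $|\theta|<d(s,t)$. Put $\lambda=d(s,t)$ if $sxt\in\mathcal P$, and $\lambda=d(s,t)+1$ otherwise. Give $xs$ weight $(\lambda-\theta)/2$ and $xt$ weight $(\lambda+\theta)/2$. Weight the other edges as in Lemma 4.

The proof of Lemma 4 handles members with neither end at $x$. For a member starting at $x$, the choice of $\theta$ makes its first edge strictly better than the other edge at $x$. ∎

**Lemma 6.** Every system on at most five vertices is realizable. So is every full system in $W_5$ that uses all edges.

*Proof.* For the first statement, use induction on the number of vertices. Make the system full in the complete graph by adding an edge for every pair that has no path. Let $\Gamma$ be the graph of used edges. A vertex of degree one can be deleted and then reattached with any weight.

Suppose $x$ has degree two in $\Gamma$, with neighbours $s,t$. The first edges of the paths from $x$ define an $(s,t)$-split $(S,T)$ of the trace on $V-x$. Take an exact metric for this trace. By (T3), the hypothesis of Lemma 5 can fail only if $S=\{s,y\}$ and $T=\{t,y'\}$. These sets are then convex, and adding a large multiple of $\rho_S$ gives the hypothesis.

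If all degrees are at least three, the nonadjacent pairs form a matching, and their paths have two edges. Give the edges of these at most two paths weight $9$, and all other edges weight $10$. A competing two-edge path has weight at least $19$, so this realizes the system.

Now consider $W_5$, with hub $0$ and rim $12345$. Give all spokes weight $10$. A member through the hub has at most two edges. There are three cases.

- No member has three edges. Choose rim weights so that two consecutive rim edges sum to $18$ if they form a member, and to $22$ otherwise. Since the rim is odd, these equations have a solution, and its entries lie in $[5,15]$. Three-edge rim paths have weight at least $23$, so these weights work.
- Up to symmetry, $1234$ and $2345$ are members. Give $51$ weight $3$ and the other rim edges weight $1$.
- Up to symmetry, $1234$ is a member, but $2345$ and $3215$ are not. Give $12,23,34$ weight $2$. Give $51$ weight $17$ if $P_{25}=215$, and $19$ if $P_{25}=205$. Give $45$ weight $17$ if $P_{35}=345$, and $19$ if $P_{35}=305$. ∎

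## 3. Minimal counterexamples

Write $Q^\circ$ for the set of interior vertices of a path $Q$. The path is *flat* if these all have degree two in $G$. It is *straight* if all its proper subpaths are members. An edge is *compliant* if its ends are joined by another flat path. In particular, every edge of a cycle graph is compliant. For full systems, the removal of compliant edges goes back to [6].

**Lemma 7.** In a minor-closed class, let $G$ be a connected graph with fewest edges that has a non-realizable system $\mathcal P$. Then $G$ is 2-connected and has at least six vertices, all edges are used, all flat paths are straight, and no edge is compliant. The same holds if only full systems are considered.

*Proof.* All reductions below preserve fullness. Lemma 6 gives $|V|\ge6$. Blocks can be weighted separately, so $G$ is 2-connected. An unused edge can be deleted and then restored with large weight, so all edges are used.

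*Straightness.* Suppose a flat path $Q=q_0\dots q_k$ is not straight. By symmetry, $q_1\dots q_k\notin\mathcal P$. Put $s=q_0$, $x=q_1$ and $t=q_2$. The vertices reached from $x$ by members starting with $xt$ form a set $T=\{q_2,\dots,q_j\}$ with $j<k$.

By minimality, the trace on $V-x$ is realizable in the graph obtained by suppressing $x$. Perturb the weights so that all shortest paths are unique. This extends the trace to a full system with an exact metric.

Let $y'\in T$, and let $P_{xy}$ start with $xs$. Then $P_{sy}$ and $P_{ty'}$ are disjoint. Since $y\notin T$, the shortest $t$–$y$ path contains $s$ or all of $T$, so it meets the shortest $s$–$y'$ path. Now (T3) and Lemma 5 realize $\mathcal P$, a contradiction.

*Compliant edges.* Suppose the ends of an edge $uv$ are joined by another flat path $Q$. No member contains both $uv$ and a vertex of $Q^\circ$, since by straightness it would contain the cycle $Q+uv$. Replace $uv$ by $Q$ in every member and close under subpaths, obtaining a family $\mathcal P'$ in $G-uv$.

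We check that $\mathcal P'$ is a system. Up to exchanging $u$ and $v$, a path of $\mathcal P'$ that is not the image of a member has the form $Q[q,u]P_{uy}$, where $q\in Q^\circ$, $y\notin Q$ and $vuP_{uy}\in\mathcal P$. Since $P_{uy}$ avoids $v$, the pair $q,y$ receives only one such path. If $P_{qy}$ exists, it avoids $v$, since otherwise it would contain $P_{vy}$ and hence $uv$. It therefore equals $Q[q,u]P_{uy}$.

By minimality, $\mathcal P'$ has an exact metric $d$. Every member of $\mathcal P$ contains at most one end edge of $Q$, so $d+\rho_{Q^\circ}$ is compatible with $\mathcal P$. It is exact: if $y\in P'_{xz}\setminus P_{xz}$, then $y\in Q^\circ$ and $x,z\notin Q^\circ$. This is a contradiction. ∎

## 4. Structure

Call $G$ a *two-strand graph* if its vertex set is partitioned into a vertex $z$ and two flat paths $L$ and $R$ such that:

- $L$ has ends $a_0\ne a_1$, and $R$ has ends $b_0\ne b_1$;
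- at most three of the four *cross pairs* $a_ib_j$ are edges.

**Lemma 8.** Let $G$ be 2-connected, with at least six vertices, no compliant edge and no minor in $\mathcal F$.

1. $G$ is $W_5$ or a two-strand graph.
2. If $G$ also has no $K_{3,3}-e$ minor, then $G-z$ is a cycle for some vertex $z$.

*Proof.* We adapt the structural arguments of [5], starting with their Lemma 2.3.

Suppose $G$ is the union of edge-disjoint subgraphs $G_1,G_2$ that meet in $\{s,t\}$ and each have a further vertex. If $G_1$ is not an $s$–$t$ path, we claim that it has four disjoint connected sets: one containing $s$, one containing $t$, and two others each adjacent to both of these. Take a longest $s$–$t$ path $Q=q_0q_1\dots$ in $G_1$.

- If $G_1-V(Q)$ has a component, that component has two neighbours $q_i,q_j$ on $Q$, with $j\ge i+2$ by maximality. Take $Q[s,q_i]$, $Q[q_j,t]$, the component, and $Q[q_{i+1},q_{j-1}]$.
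- Otherwise choose a chord $q_iq_j$ with $j-i>0$ least. It is not compliant, so some $q_k$ with $i<k<j$ has a chord to some $q_l$ with $l\notin[i,j]$, say $l>j$. Take $Q[s,q_i]$, $Q[q_l,t]$, $Q[q_{i+1},q_k]$ and $Q[q_j,q_{l-1}]$.

This proves the claim. As $G$ has no $K_{2,4}$ minor, one of $G_1,G_2$ is an $s$–$t$ path.

Suppress all vertices of degree two to obtain a multigraph $H$. If $H$ has two vertices, then $G$ consists of exactly three paths, each of length at least two. One has length exactly two, since $\Theta_{3,3,3}$ is excluded. Let $z$ be its middle vertex. Another has length at least three, and we let $R$ be its interior. Let $L$ be the third path. Both conclusions hold.

Otherwise the claim shows that $H$ is simple and 3-connected. By Dirac's theorem it is a wheel, $K_5-e$ or $K_5$. Call an edge of $H$ *long* if it is subdivided in $G$. Note that $K_{3,3}-e$ is $K_4$ with two disjoint edges subdivided once.

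*Case $H=K_4$.* The long edges contain no triangle and no three edges at a vertex. They contain no 4-cycle, since contracting the other two edges would give a $K_{2,4}$ minor. So we may assume that they lie in the path $1234$ and include $12$. Write $[ij]$ for the path of $G$ corresponding to $ij$.

- If $34$ is not long, take $z=4$, $L=[12]-2$ and $R=[23]$. Here $G-z$ is a cycle.
- If $34$ is long and $23$ is not, take $z=1$, $L=[12]-1$ and $R=[34]$.
- If all three are long, then $[23]$ has just one interior vertex $z$, since otherwise deleting $14$ leaves a subdivision of $\Theta_{3,3,3}$. Take $L=[12]$ and $R=[34]$.

In the last two cases $G$ has a $K_{3,3}-e$ minor.

*Case $|V(H)|=5$.* A long edge whose ends have three common neighbours in $H$ gives a $K_{2,4}$ minor. Hence $H\neq K_5$.

In a spanning $W_4$ with hub $0$ and rim $1234$, two adjacent long edges give an excluded minor:

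| Long edges | Operation | Minor |
|---|---|---|
| $01,02$ | contract $[12]$ | $K_{2,4}$ |
| $01,12$ | delete $[04]$ | $K_4^Y$ |
| $01,03$ or $12,23$ | delete $[04]$ | $K_4^\triangle$ |

Any two edges of $K_5-e$ lie in a spanning $W_4$. So the long edges of $H$ form a matching. Choose disjoint edges $a_0a_1$ and $b_0b_1$ that include all long edges, with $a_0a_1$ long. Let $z$ be the fifth vertex.

If all four cross pairs are edges, then $z$ misses some $a_i$ and is adjacent to the other three vertices. In that case $b_0b_1$ is not long, and we replace it by $b_0z$. This proves (1).

A long spoke $01$ of a spanning $W_4$ gives a $K_{3,3}-e$ minor after deleting $[03]$. Every edge of $K_5-e$ is such a spoke. So under the hypothesis of (2), $H=W_4$ has no long spoke, and its hub is the required vertex.

*Case $H=W_r$, $r\ge5$.* If $r\ge6$ or a rim edge is long, keeping three suitable spokes gives a subdivision of $K_4^\triangle$. If $r=5$ and $01$ is long, keeping $01,03,04$ gives a subdivision of $K_4^Y$. Hence $G=W_5$. ∎

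## 5. Two-strand graphs

We first need a lemma on five points. In it, "edge" means used edge.

**Lemma 9.** In a full system on $\{s,t,m,p,q\}$, let $(\{s,p,q\},\{t,m\})$ be an $(s,t)$-split, and suppose $P_{pq}\ne ptq$. Then some compatible pseudometric is invariant under exchanging $p$ and $q$ and satisfies $\delta(p)=\delta(q)<\delta(m)$.

*Proof.* The pair $tm$ is an edge. If $P_{pq}$ avoids $t$ and $m$, use $\rho_{\{t,m\}}$.

Otherwise $pq$ is not an edge, so $sp$ and $sq$ are edges. Being induced, $P_{pq}$ avoids $s$. Since it is not $ptq$, it contains $m$.

Suppose neither $P_{tp}$ nor $P_{tq}$ contains $s$. The path $P_{tp}$ avoids $q$, since otherwise it would visit $t,q,m$ in this order, although $tm$ is an edge. Also $P_{mp}\subseteq P_{pq}$. Hence $\{t,m,p\}$ is convex, and likewise so is $\{t,m,q\}$. Use $\rho_{\{s,p\}}+\rho_{\{s,q\}}$, for which $\delta(p)=\delta(q)=0$ and $\delta(m)=2$.

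Suppose instead that $P_{tp}$, say, contains $s$. Then $t\notin P_{pq}$, so $P_{pq}=pmq$. The path $P_{tp}$ avoids $m$, which is adjacent to both its ends, and therefore it avoids $q$. Thus $P_{tp}=tsp$. Now $s$ and $m$ are adjacent to each of $t,p,q$, while $p$ is adjacent to neither $t$ nor $q$. The metric from (T2) has $\delta(p)=\delta(q)=-1$ and $\delta(m)=1$. ∎

**Proposition 10.** Let $\mathcal P$ be a full system in a two-strand graph. If all edges are used and $L,R$ are straight, then $\mathcal P$ is realizable.

*Proof.* Let $K=\{a_0,a_1,b_0,b_1,z\}$. We construct a suitable exact metric for the trace on $K$, and then place the remaining vertices along $L$ and $R$. Paths between vertices of $K$, edges and convexity refer to the trace in Steps 2–4. At most three cross pairs are edges of the trace.

**Step 1: exits.** For $x\in L^\circ$ and $k\in K$, put $e(x,k)=i$ if $P_{xk}$ leaves $L^\circ$ through $a_i$. Define $e(y,k)$ for $y\in R^\circ$ in the same way, using $b_i$.

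By straightness, $e(x,\cdot)$ defines an $(a_0,a_1)$-split of $K$, and $e(y,\cdot)$ defines a $(b_0,b_1)$-split. Order $L$ from $a_0$ to $a_1$ and $R$ from $b_0$ to $b_1$. For fixed $k$, the exit $e(\cdot,k)$ is nondecreasing along each path.

For $x\in L^\circ$ and $y\in R^\circ$, say that $P_{xy}$ has *route $ij$* if it leaves $L^\circ$ through $a_i$ and enters $R^\circ$ through $b_j$. Then
$$e(x,b_j)=i,\qquad e(y,a_i)=j.\tag{1}$$

The *pattern* of $x$ is $e(x,b_0)\,e(x,b_1)\,e(x,z)$, and that of $y$ is $e(y,a_0)\,e(y,a_1)\,e(y,z)$. A vertex is *mixed* if its first two digits differ. Its *type* is then its third digit.

Patterns beginning with $01$ and $10$ cannot both occur. On the same path this would contradict monotonicity, and on different paths it would contradict (1). Exchanging $b_0,b_1$ if necessary, assume that all mixed patterns begin with $01$. The route between mixed vertices is then $00$ or $11$.

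**Step 2: demands.** For a pseudometric $d$ on $K$, put $d_{ij}=d(a_i,b_j)$ and
$$\alpha(k)=d(k,a_1)-d(k,a_0),\qquad \beta(k)=d(k,b_1)-d(k,b_0).$$
Define three linear functions of $d$:
$$X=\alpha(z)-\alpha(b_1),\qquad Y=\beta(a_0)-\beta(z),$$
$$D=d_{01}+d_{10}-d_{00}-d_{11}=\alpha(b_0)-\alpha(b_1)=\beta(a_0)-\beta(a_1).$$
Each pattern that occurs makes the following *demands*. The patterns $000$ and $111$ make none.

| Pattern | On $L$ | On $R$ |
|---|---|---|
| $010$ | $D>0,\ X>0$ | $D>0,\ Y<D$ |
| $011$ | $D>0,\ X<D$ | $D>0,\ Y>0$ |
| $001$ | $X<\min(0,D)$ | $Y>\max(0,D)$ |
| $110$ | $X>\max(0,D)$ | $Y<\min(0,D)$ |

There are two further demands, which we count as demands of mixed vertices.

- If some mixed $x\in L^\circ$ and $y\in R^\circ$, both of type 0, have route $11$, we demand $X>Y$.
- If some such pair, both of type 1, has route $00$, we demand $Y>X$.

At most one of these two occurs. Indeed, a path $P_{xy}$ of the first kind contains all mixed vertices of type 1, and forces route $11$ between them.

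By Lemma 6, the trace has an exact metric. In Steps 3 and 4 we add compatible pseudometrics until all demands hold. The requirements are symmetric under exchanging $L$ and $R$, and under exchanging the indices $0,1$ on both paths. For the last two demands, this follows from
$$X-Y=[d(z,a_1)+d(z,b_1)-d_{11}]-[d(z,a_0)+d(z,b_0)-d_{00}].$$

**Step 3: the demands of mixed vertices.** Put $B_i=\{a_i,b_i\}$. A mixed vertex of type $i$ splits $K$ into $B_i\cup\{z\}$ and $B_{1-i}$, and the latter set is convex. Call a type $i$ that occurs *good* if $B_i\cup\{z\}$ is also convex, and *bad* otherwise.

If type 0 is good, then $\rho_{B_1}$ is compatible and has $(X,Y,D)=(2,0,2)$. Adding it strictly improves every demand of type 0, and harms no demand of type 1 except $Y>X$. Symmetrically, if type 1 is good we may add $\rho_{B_0}$, which has $(X,Y,D)=(0,2,2)$.

Suppose type $i$ is bad and occurs on $L$. The paths $P_{a_ib_i}$ and $P_{a_iz}$ lie in $B_i\cup\{z\}$, so $P_{zb_i}$ does not. It follows that type $i$ does not occur on $R$, and that
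$$a_ib_i\text{ and }a_iz\text{ are edges},\quad zb_i\text{ is not an edge},\quad a_i\notin P_{zb_i}.\tag{2}$$
The symmetric statement holds for a bad type on $R$.

*No bad type.* Add large multiples of the cuts for the types that occur. If $X>Y$ or $Y>X$ is demanded, take the corresponding multiple much larger than the other.

*Exactly one bad type.* Say it is type 0, on $L$. Put $s=a_0$, $t=a_1$, $m=b_1$ and $\{p,q\}=\{b_0,z\}$. The demands $D>0$ and $X>0$ say that $\delta(p),\delta(q)<\delta(m)$. A large multiple of the pseudometric of Lemma 9 achieves this, unless $P_{pq}=ptq$.

In that case $a_0b_0$, $a_1b_0$ and $a_1b_1$ are edges, so $sm$ is not. If $P_{sm}$ contains $t$, both demands hold by (T3). Otherwise we may assume $P_{sm}=spm$, and (T3) gives $\delta(p)<\delta(m)$. The triangle $\{t,m,p\}$ and the edge $\{s,q\}$ are convex. Adding a large multiple of $\rho_{\{s,q\}}$ gives $\delta(q)<\delta(m)$ and leaves $\delta(m)-\delta(p)$ unchanged.

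If type 1 occurs, finish by adding a large multiple of $\rho_{B_0}$. This is safe because $X>Y$ is not demanded.

*Two bad types on the same path.* Say the path is $L$. By (2), $P_{zb_0}$ starts with $za_1$ and $P_{zb_1}$ starts with $za_0$. These paths meet only in $z$, so they are $za_1b_0$ and $za_0b_1$. Then all four cross pairs are edges, which is impossible.

*Two bad types on different paths.* Say type 0 is on $L$ and type 1 is on $R$. By (2) and its counterpart, $z$ is adjacent only to $a_0$ and $b_1$. The same argument gives $P_{zb_0}=zb_1b_0$ and $P_{za_1}=za_0a_1$. Now (T2) applies with sides $\{a_0,b_1\}$ and $\{z,a_1,b_0\}$. Its metric has $(X,Y,D)=(2,2,2)$. The demands of mixed vertices are $X,Y,D>0$, so a large multiple suffices.

**Step 4: the remaining demands.** Suppose pattern $001$ occurs on $L$. Apply Lemma 9 with $s=a_0$, $t=a_1$, $m=z$ and $\{p,q\}=\{b_0,b_1\}$. The exception $P_{pq}=ptq$ cannot occur, because $sp$ and $sq$ would also be edges, giving four cross edges.

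The resulting pseudometric is symmetric in $b_0,b_1$, so it has $Y=D=0$, and it has $X<0$. By monotonicity, neither $010$ nor $110$ occurs on $L$. Hence no demand bounds $X$ from below. Adding a large multiple meets the demand of $001$ and harms no other demand.

Pattern $110$ on $L$, and both patterns on $R$, are handled symmetrically. We now have an exact metric $d$ on $K$ that meets every demand.

**Step 5: positions.** We choose numbers $\xi(x)$ strictly increasing along $L^\circ$, and $\eta(y)$ strictly increasing along $R^\circ$, with two properties.

- (i) For $k\in K$, we have $\xi(x)<\alpha(k)$ if $e(x,k)=0$, and $\xi(x)>\alpha(k)$ if $e(x,k)=1$. The same holds for $\eta$ and $\beta$.
- (ii) For mixed $x\in L^\circ$ and $y\in R^\circ$, the sum $\xi(x)+\eta(y)$ is less than $d_{11}-d_{00}$ if the route is $00$, and greater if the route is $11$.

Condition (i) confines each number to an open interval. This interval is nonempty: comparisons involving the ends of the vertex's own path follow from (T3), and the others are the demands in the table.

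Vertices on one path with different patterns have disjoint intervals in the correct order. So the unmixed vertices can be placed at once.

For mixed vertices, change coordinates to $h(x)=\xi(x)-\alpha(b_1)$ and $h(y)=\beta(a_0)-\eta(y)$. The allowed intervals $J_v$ for $h(v)$ are:

| | Type 0 | Type 1 |
|---|---|---|
| On $L$ | $(0,\min(X,D))$ | $(\max(0,X),D)$ |
| On $R$ | $(\max(0,Y),D)$ | $(0,\min(Y,D))$ |

We need $h$ to increase along $L$ and decrease along $R$. Since $\alpha(b_1)+\beta(a_0)=d_{11}-d_{00}$, condition (ii) asks for $h(x)<h(y)$ on route $00$ and $h(x)>h(y)$ on route $11$.

These requirements compare every two mixed vertices. They contain no cyclic triple, because route $00$ persists when $x$ moves towards $a_0$ or $y$ moves towards $b_0$. So they define a linear order $\prec$.

We claim that $\inf J_v<\sup J_{v'}$ whenever $v\preceq v'$. All the intervals are nonempty subintervals of $(0,D)$. We therefore need only consider $v$ of type 1 on $L$ or type 0 on $R$, and $v'$ of type 0 on $L$ or type 1 on $R$. Monotonicity rules out their lying on the same path. The two remaining cases are exactly those in which we demanded $X<Y$ and $Y<X$, respectively. This proves the claim.

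For the $r$th vertex $v'$ in the order, put $h(v')=\max_{v\preceq v'}\inf J_v+r\varepsilon$ with $\varepsilon>0$ small. All requirements hold.

**Step 6: weights.** Give each edge outside $L\cup R$ its $d$-length. Give $L$ total length $\lambda=d(a_0,a_1)$ if $L\in\mathcal P$, and $\lambda=d(a_0,a_1)+1$ otherwise. Place $x\in L^\circ$ at distance $(\lambda+\xi(x))/2$ from $a_0$ along $L$. Treat $R$ similarly. All weights are positive, since (i) gives $|\xi(x)|<d(a_0,a_1)$, and likewise for $\eta$.

As in Lemma 4, members with both ends in $K$ are unique shortest paths, with lengths given by $d$. By (i), members with one end in $K$ are also unique shortest paths. Members with both ends in $L^\circ$, or both in $R^\circ$, are subpaths of these.

Finally let $x\in L^\circ$ and $y\in R^\circ$. Up to a common constant, route $ij$ has length
$$d_{ij}-i\,\xi(x)-j\,\eta(y).\tag{3}$$
By (1) and (i), the prescribed route is strictly shorter than the two routes differing from it in one index. If $x$ or $y$ is unmixed, then (i) shows that one of those two is shorter than the fourth route. If both are mixed, (ii) excludes the fourth route. ∎

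## 6. The excluded minors

**Proof that (a), (b) and (c) of Theorem 1 are equivalent.** The quoted results of [5, 6] give (a)⇒(b).

All graphs in $\mathcal F$ except $K_{2,4}$ have maximum degree three, so each occurs as a minor only if it occurs as a subdivision. A minimal model of a $K_{2,4}$ minor is a subdivision of $K_{2,4}$ or of one of its three splittings. Thus (b)⇒(c).

For (c)⇒(a), take a minimal counterexample as in Lemma 7. By Lemma 8, it is $W_5$ or a two-strand graph. This contradicts Lemma 6 or Proposition 10. ∎

**Proof of the characterization in Theorem 2.** If $G$ has a minor in $\mathcal F$, it has a non-realizable full system. If it has a $K_{3,3}-e$ minor, it contains a subdivision of that graph, and we use an example from [3, 6].

Label the edges of $K_{3,3}-e$ as $xa_i$, $yb_j$ and $a_ib_j$, for $i,j\in\{0,1\}$. The subdivided paths
$$xa_0b_0,\quad xa_1b_1,\quad yb_0a_1,\quad yb_1a_0$$
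meet pairwise in single vertices, so they generate a system. The competing paths
$$xa_1b_0,\quad xa_0b_1,\quad yb_1a_1,\quad yb_0a_0$$
have the same ends and the same total weight under every weighting. So the system is not realizable.

Conversely, let $(G,\mathcal P)$ be a minimal counterexample with no minor in $\mathcal F'$. By Lemmas 7 and 8, all edges are used, all flat paths are straight, and $Z=G-z$ is a cycle for some $z$. Enlarge $\mathcal P$ to a maximal system. We show that it is full, which contradicts (c)⇒(a).

By maximality, every path $N\notin\mathcal P$ has a *blocking pair*: vertices $y,y'\in N$ such that $P_{yy'}$ exists and differs from $N[y,y']$.

Suppose $P_{zv}$ does not exist. Then $v$ is interior to an arc $Q$ of $Z$ between consecutive neighbours $s,t$ of $z$. By straightness, a blocking pair of the path $zsQ[s,v]$ has the form $z,y$. Since $P_{zy}$ is induced, it must be $ztQ[t,y]$. This path contains $v$, a contradiction. So all paths $P_{zv}$ exist.

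Now suppose $u,v\in Z$ and $P_{uv}$ does not exist. There is a member $M\subseteq Z$ joining some $y_1\in P_{uz}$ to some $y_2\in P_{vz}$. Indeed, if these two paths meet outside $z$, a common vertex will do. Otherwise their union is a path, and the member joining a blocking pair will do.

Let $N$ be a $u$–$v$ arc of $Z$ contained in $P_{uy_1}\cup M\cup P_{y_2v}$. For every $y\in N$, the path $P_{yz}$ meets $M$. Take a blocking pair $y,y'$ of $N$.

If $P_{yy'}$ contains $z$, it contains vertices of $M$ on both sides of $z$. This is impossible, since the member joining those vertices lies in $M$. Otherwise $P_{yy'}$ is the other $y$–$y'$ arc of $Z$, which contains both $u$ and $v$. Then $P_{uv}$ exists, again a contradiction. ∎

## 7. Linear integer weights

The pseudometrics on a finite set form a pointed rational polyhedral cone. Call a nonzero pseudometric *extreme* if it spans an extreme ray of this cone.

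The *skeleton* of a finite metric $d$ is the graph joining two points when no third point lies metrically between them. With edge weights $d$, its shortest-path metric is $d$, and each edge is the unique shortest path between its ends.

**Lemma 11.** An extreme metric whose skeleton $H$ has no minor in $\mathcal F$ has at most 17 points.

*Proof.* Suppose there are more, and write $w$ for the weights on $H$. A pseudometric satisfying all triangle equalities of $d$ is proportional to $d$. This has two consequences.

- (E1) Any positive weighting of $H$ under which all $w$-shortest paths remain shortest is proportional to $w$.
- (E2) Every nontrivial cut is crossed at least twice by some shortest path. Otherwise its cut pseudometric, which vanishes on some pair, would be proportional to $d$.

By (E1), $H$ is 2-connected, since otherwise we could rescale one block.

*Every flat path is shortest.* Suppose a flat $s$–$t$ path $Q$ has $w(Q)>d(s,t)$. Put $\ell=(w(Q)+d(s,t))/2$, so that $\ell<w(Q)$. View $Q$ as a real interval, and choose a subinterval of length $\ell$ whose ends are not vertices. Let $Q'$ be the smallest subpath containing it, and let $I$ be the interior of $Q'$.

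We have $w(Q')>\ell$, whereas the ends of $Q'$ are at distance at most $2\ell-w(Q')<\ell$. So $Q'$ is not shortest. In particular it is not an edge, and $I\neq\emptyset$.

A path crossing the cut of $I$ twice either contains $Q'$, or has a subpath joining the two ends of $Q[I]$ through $s$ and $t$. The latter subpath has weight at least $2\ell-w(Q[I])>w(Q[I])$. Neither kind of path is shortest, contradicting (E2).

It follows that $H$ has no compliant edge. By Lemma 8 it is a two-strand graph, and we may assume $|L^\circ|\ge7$.

*A perturbation.* Define $K,\alpha,\beta,d_{ij},D$ as in Proposition 10, labelling $b_0,b_1$ so that $D\ge0$. Put $\xi(x)=w(L[a_0,x])-w(L[x,a_1])$, and define $\eta$ similarly on $R^\circ$. Route lengths are again given by (3).

Call $x\in L^\circ$ *pinned* if $\xi(x)=\alpha(k)$ for some $k\in K$. Define pinned vertices of $R^\circ$ using $\eta$ and $\beta$. Since $L$ is shortest, $k$ cannot be an end of $L$. So at most three vertices of each path are pinned.

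Call $x\in L^\circ$ and $y\in R^\circ$ *partners* if $\xi(x)+\eta(y)=d_{11}-d_{00}$. Each vertex has at most one partner. Hence some $x\in L^\circ$ is unpinned and has no pinned partner.

Slide $x$ slightly along $L$. If it has a partner $y$, slide $y$ along $R$ so that $\xi(x)+\eta(y)$ stays constant. We check that all ties between shortest paths survive.

Paths with unmoved ends keep their lengths. All shortest paths from a moved vertex to a given vertex of $K$ use the same exit, because moved vertices are unpinned. Two interior vertices of the same strand have a unique shortest path. For a pair in $L^\circ\times R^\circ$, there are three possible ties between different shortest routes.

- The routes differ in one index. Then the corresponding vertex is pinned and has not moved, so the tie survives.
- The routes are $00$ and $11$. Then the vertices are partners, so the tie survives.
- The routes are $01$ and $10$. Their total length exceeds that of $00$ and $11$ by $D\ge0$, so all four routes tie. Both vertices are then pinned, and neither has moved.

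For a small enough slide, all shortest paths therefore remain shortest. One edge has become longer and another shorter, which contradicts (E1). ∎

There are only finitely many extreme rays on at most 17 points, and they are rational. Fix $c$ such that each has an integer generator with entries at most $c$.

**Proof of the weight bounds in Theorems 1 and 2.** Clearly (d)⇒(a). Let $G$ have no minor in $\mathcal F$, and let $\mathcal P$ be a full system in $G$. The compatible pseudometrics form a face $\mathcal K$ of the cone of pseudometrics. Each is determined by its values on edges, so $\dim\mathcal K\le|E(G)|\le3n$.

Let $d$ span an extreme ray of $\mathcal K$, and identify points at distance zero. This gives an extreme metric. Each class of identified points is connected in $G$, because it contains $P_{xy}$ whenever it contains $x$ and $y$. If two classes are adjacent in the skeleton, a member joining them stays in their union, so an edge of $G$ joins them. The skeleton is thus a minor of $G$. By Lemma 11, we may scale $d$ to have integer entries at most $c$.

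Choose such generators forming a basis of the linear span of $\mathcal K$, and let $d^*$ be their sum. Its entries are integers at most $3cn$.

If $y\notin P_{xz}$, the linear function $d\mapsto d(x,y)+d(y,z)-d(x,z)$ is nonnegative on $\mathcal K$. It is not identically zero there, because $\mathcal P$ has an exact metric by Section 6. So it is positive on some basis element, and hence on $d^*$.

Thus $d^*$ is exact, and Lemma 4 gives realizing integer weights at most $3cn+1$. This proves (c)⇒(d) with $C=3c+1$.

For Theorem 2, perturb weights realizing the given system so that all shortest paths become unique. They form a full system containing the given one, and (d) applies to it. ∎

## 8. Negative weights

**Proof of Theorem 3.** Take vertices $h,u,v,1,2,3,4$ and the following edges.

| Edges | $h1$ | $1u$ | $h2,\ h3,\ h4$ | $2u,\ 3v,\ 4v$ | $uv$ |
|---|---|---|---|---|---|
| Weight | $10$ | $11$ | $12$ | $13$ | $-3$ |

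Contracting $uv$ gives the bipartite graph $K_{2,4}$. Hence the numbers of positive edges on two paths with the same ends have the same parity, and the minimum number is at most two. A path with two more positive edges than the minimum cannot be shortest.

Comparing the remaining paths shows that the unique shortest simple paths are the nine edges together with
$$h1u,\quad h1uv,\quad 1h2,\quad 3h4,\quad iuv,\quad uvj,\quad iuvj\qquad(i\in\{1,2\},\ j\in\{3,4\}).$$
With the one-vertex paths, this family is closed under subpaths, so it is a full system.

Any weighting $w$ that makes all these paths shortest satisfies
$$w(1h2)\le w(1u2),\qquad w(3h4)\le w(3v4),$$
$$w(1uv3)\le w(1h3),\qquad w(2uv4)\le w(2h4).$$
Adding the four inequalities gives $2w(uv)\le0$. So $w$ cannot be positive. ∎

## References

1. W. Ben-Ameur and É. Gourdin, Internet routing and related topology issues, *SIAM J. Discrete Math.* 17 (2003).
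2. A. Bernstein, G. Bodwin and N. Wein, Are there graphs whose shortest path structure requires large edge weights?, arXiv:2308.13054.
3. G. Bodwin, On the structure of unique shortest paths in graphs, SODA 2019; arXiv:1804.09745.
4. M. Chudnovsky, D. Cizma and N. Linial, The structure of metrizable graphs, *Discrete Comput. Geom.* 75 (2026), 73–92. (The structural method of [5] originates here.)
5. M. Chudnovsky, D. Cizma and N. Linial, Strictly metrizable graphs are minor-closed, arXiv:2501.08277.
6. D. Cizma and N. Linial, Geodesic geometry on graphs, *Discrete Comput. Geom.* 68 (2022), 298–347.
7. G. A. Dirac, Some results concerning the structure of graphs, *Canad. Math. Bull.* 6 (1963), 183–210.
8. K. Wagner, Über eine Erweiterung eines Satzes von Kuratowski, *Deutsche Math.* 2 (1937), 280–285.
9. G. Wang, A complete classification of metrizable and strictly metrizable theta graphs, arXiv:2606.16357.
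10. *Structural characterization and recognition of metrizable graphs*, preprint, arXiv:2612.08585.
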